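\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark*}{Remark}
\newtheorem*{setup*}{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\In}{\operatorname{\mathsf{In}}}
\newcommand{\coIn}{\operatorname{\mathsf{coIn}}}
\newcommand{\Res}{\operatorname{\mathsf{Res}}}
\newcommand{\UC}{\mathfrak{C}}
\newcommand{\UI}{\mathfrak{I}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cC}{\mathcal{C}}
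\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}

\begin{document}

\title[Existence of Reedy abelian model structures]{The existence of abelian model structures on representations of generalized linear Reedy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\UC$ be a generalized $k$-linear Reedy category, with an abelian model structure given on the module category of each local endomorphism algebra. Di, Li and Liang lifted such a family to $\UC\Mod$ under projectivity and compatibility assumptions. We determine exactly when a lift exists, assuming nothing about $\UC$ or the family. There are two conditions: certain first Tor and Ext groups vanish, and the canonical map from the latching object to the matching object is a weak equivalence on an explicit class of modules. We also characterize the families of complete cotorsion pairs that lift, and the lifts whose trivial objects are detected objectwise. When all degrees are finite, the last characterization involves only the structure bimodules of $\UC$. Examples show that the criteria do not admit the obvious simplifications.
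\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The Reedy model structure on a category of diagrams is built one degree at a time from latching and matching maps. Dalezios and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{DS} developed a linear version of this construction over a field. Di, Li and Liang \cite{DLL} then introduced generalized linear Reedy categories, in which each object $x$ carries its own local algebra $A_x$. Model structures on the categories $A_x\Mod$ can be chosen independently of one another, and one may ask which choices assemble into a model structure on the category of representations.

The main result of \cite{DLL} on this question, Theorem 10.5, gives two hypotheses that together are sufficient. The structure bimodules are required to be projective on one side, and the functors they induce are required to preserve trivially cofibrant or trivially fibrant objects. In this paper we give necessary and sufficient conditions. Neither hypothesis turns out to be necessary, and a lift can exist whose trivial objects are not the objectwise trivial ones.

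\subsection{Definition and cotorsion pairs}
Fix a commutative ring $k$. Following \cite{DLL}, a \emph{generalized $k$-linear Reedy category} is a small skeletal $k$-linear category $\UC$, equipped with a function $d$ from its objects to an ordinal $\lambda$ and with wide $k$-linear subcategories $\UC^+$ and $\UC^-$, such that:
\begin{itemize}
\item[(a)] for $x\neq y$, both $\UC^+(y,x)$ and $\UC^-(x,y)$ vanish unless $d(y)<d(x)$;
\item[(b)] $\UC^+(x,x)=\UC^-(x,x)$, and we call this algebra $A_x$ (it is $A_x^0$ in \cite{DLL});
\item[(c)] composition is a bijection $\bigoplus_z\UC^+(z,y)\otimes_{A_z}\UC^-(x,z)\to\UC(x,y)$.
\end{itemize}
We write $\UC\Mod$ for the category of $k$-linear functors $\UC\to k\Mod$, and $\UC_\alpha$ for the full subcategory on the objects of degree less than $\alpha$. For $d(x)=\alpha$ and a $\UC_\alpha$-module $V$, the \emph{latching} and \emph{matching objects} are the $A_x$-modules
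\[
L_xV=\UC(-,x)\otimes_{\UC_\alpha}V\quad\text{and}\quad M_xV=\Hom_{\UC_\alpha}(\UC(x,-),V).
\]
They are linked by the canonical map
\[
\tau_V(x):L_xV\to M_xV,\qquad g\otimes v\mapsto[f\mapsto (fg)v].
\]
For a $\UC$-module $Y$ we apply this notation to its restriction. Then $\tau_Y(x)$ is the composite of the \emph{latching map} $l_Y(x):L_xY\to Y(x)$ and the \emph{matching map} $m_Y(x):Y(x)\to M_xY$. Put $\sC_xY=\coker l_Y(x)$ and $\sK_xY=\ker m_Y(x)$. A family $\cS=\{\cS_x\}$ of classes of $A_x$-modules determines three classes of $\UC$-modules:
\begin{align*}
\Phi(\cS)&=\{Y\mid l_Y(x)\text{ is monic and }\sC_xY\in\cS_x\text{ for all }x\},\\
\Psi(\cS)&=\{Y\mid m_Y(x)\text{ is epic and }\sK_xY\in\cS_x\text{ for all }x\},\\
\UC\Mod_\cS&=\{Y\mid Y(x)\in\cS_x\text{ for all }x\}.
\end{align*}
The first two classes, formed over $\UC_\alpha$, are denoted by $\Phi_\alpha(\cS)$ and $\Psi_\alpha(\cS)$.

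\begin{intthm}\label{A}
Let $(\cC_x,\cD_x)$ be a complete cotorsion pair in $A_x\Mod$ for each $x$. Then $(\Phi(\cC),\Psi(\cD))$ is a cotorsion pair in $\UC\Mod$ if and only if
\begin{equation}\label{adm}
\Tor_1^{A_y}(\UC^+(y,x),\cC_y)=0=\Ext^1_{A_y}(\UC^-(x,y),\cD_y)\quad\text{for all }x,y.
\end{equation}
In this case it is complete, and it is hereditary if and only if every $(\cC_x,\cD_x)$ is.
\end{intthm}

This contains \cite[Theorem 9.3]{DLL}, where $\UC^+(y,x)$ and $\UC^-(x,y)$ are assumed to be projective over $A_y$.

\subsection{Abelian model structures}
Now let $(\cQ_x,\cW_x,\cR_x)$ be a Hovey triple in $A_x\Mod$ for each $x$, and put $\tQ_x=\cQ_x\cap\cW_x$ and $\tR_x=\cW_x\cap\cR_x$. Let $\cH_\alpha$ be the class of $\UC_\alpha$-modules $H$ that fit into exact sequences
\[
0\to H\to G'\to G\to0\quad\text{and}\quad 0\to U\to U'\to H\to0
\]
with $G,G'\in\Phi_\alpha(\tQ)$ and $U,U'\in\Psi_\alpha(\tR)$. It contains the \emph{core} $\Phi_\alpha(\tQ)\cap\Psi_\alpha(\tR)$. Our main result is the following.

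\begin{intthm}\label{B}
There is an abelian model structure on $\UC\Mod$ whose cofibrant objects are $\Phi(\cQ)$ and whose fibrant objects are $\Psi(\cR)$ if and only if both of the following conditions hold:
\begin{itemize}
\item[(T)] $\Tor_1^{A_y}(\UC^+(y,x),\cQ_y)=0=\Ext^1_{A_y}(\UC^-(x,y),\cR_y)$ for all $x,y$;
\item[(H)] $\tau_H(x)$ is a weak equivalence in $A_x\Mod$ for all $x$ and all $H\in\cH_{d(x)}$.
\end{itemize}
This model structure is unique. Its trivial objects are the quotients of modules in $\Phi(\tQ)$ by submodules in $\Psi(\tR)$. It is hereditary if and only if all the given triples are, and then each $\cH_\alpha$ equals the core.
\end{intthm}

For instance, suppose that $\UC$ has two objects $y,x$ with $d(y)<d(x)$ and that the triples are hereditary. Then (H) says that composition induces a weak equivalence $\UC^+(y,x)\otimes_{A_y}S\to\Hom_{A_y}(\UC^-(x,y),S)$ for each $S\in\cQ_y\cap\cW_y\cap\cR_y$.

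One way for (H) to hold is that the source and the target of $\tau_H(x)$ are both trivial. This leads to the sharp form of \cite[Theorem 10.5]{DLL}.

\begin{intthm}\label{C}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $(\Phi(\cQ),\UC\Mod_\cW,\Psi(\cR))$ is a Hovey triple in $\UC\Mod$;
\item[(ii)] {\rm(T)} holds, and $\Phi(\tQ)$ and $\Psi(\tR)$ are contained in $\UC\Mod_\cW$.
\end{itemize}
They imply:
\begin{itemize}
\item[(iii)] {\rm(T)} holds, and for every $x$ and all choices of $S_y\in\tQ_y$ and $T_y\in\tR_y$,
\[
\bigoplus_y\UC^+(y,x)\otimes_{A_y}S_y\in\cW_x\quad\text{and}\quad\prod_y\Hom_{A_y}(\UC^-(x,y),T_y)\in\cW_x.
\]
\end{itemize}
All three statements are equivalent if every object has finite degree, or if every $\cW_x$ is closed under filtrations and cofiltrations.
\end{intthm}

The theorem of Di, Li and Liang is recovered in Remark \ref{recover}. Corollary \ref{gor} makes the criterion explicit for Iwanaga--Gorenstein local algebras.

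Three examples show that the form of these results is dictated by the problem. The existence of the model structure is not determined by $\UC^+$, $\UC^-$ and the local triples, so no criterion in terms of these alone can replace (H). Without heredity, it is not enough to test (H) on the core. Finally, (iii) does not imply (i) once an object of degree $\omega$ is allowed.

\begin{remark*}
Several earlier results are close to ours. For a single recollement satisfying a condition on projective objects, Yang and Qin \cite{YQ} glue cotorsion pairs under vanishing conditions that correspond to \eqref{adm}, and they prove completeness for hereditary pairs. Hereditary Hovey triples over triangular matrix rings and Morita rings are constructed in \cite{ZPD,ZCR}. Shulman \cite{Shu} views Reedy model structures as iterated gluings along a transformation such as $\tau$. Cagne and Melli\`es \cite{CM} give a necessary and sufficient condition for gluing model structures along one Grothendieck bifibration, in terms of all its reindexing functors along trivial cofibrations and trivial fibrations. Their homotopical Beck--Chevalley condition suggested (H), and the class $\cH_\alpha$ is modelled on the heart of a twin cotorsion pair \cite{Liu}. For hereditary triples, the sufficiency in Theorem \ref{B} could also be derived from Gillespie's theorem on cotorsion pairs with equal cores \cite{Gi15}. For arbitrary triples we use a criterion of Nakaoka and Palu \cite{NP}. As in \cite{DLL}, and in contrast to \cite{DS}, our representations take values in $k\Mod$.
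\end{remark*}

\subsection{Organization}
Section 2 collects the facts we need about model structures and latching maps. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 3, 4 and 5, respectively. Section 6 contains the three examples.

\section{Preliminaries on model structures and Reedy categories}

In this section we fix notation and prove some elementary lemmas. All classes of modules are assumed to contain $0$ and to be closed under isomorphisms.

\subsection{Abelian model structures}
We work in the category of modules over a ring or a small linear category, and orthogonals refer to $\Ext^1$. A \emph{cotorsion pair} $(\cC,\cD)$ satisfies $\cC^\perp=\cD$ and ${}^\perp\cD=\cC$. It is \emph{complete} if each module is a quotient of a module in $\cC$ with kernel in $\cD$, and also embeds in a module in $\cD$ with cokernel in $\cC$. It is \emph{hereditary} if $\cC$ is closed under kernels of epimorphisms, or equivalently if $\cD$ is closed under cokernels of monomorphisms.

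A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. A \emph{Hovey triple} $(\cQ,\cW,\cR)$ consists of a thick class $\cW$ and classes $\cQ,\cR$ such that $(\cQ\cap\cW,\cR)$ and $(\cQ,\cW\cap\cR)$ are complete cotorsion pairs. It is hereditary if both pairs are. We use the following facts from \cite{Ho}; see also \cite{Gi11} and \cite[Theorem 2.4]{PS}.
\begin{itemize}
\item[(F1)] If $\Ext^1(C,D)=0$, then monomorphisms with cokernel $C$ have the left lifting property against epimorphisms with kernel $D$.
\item[(F2)] If $(\cC,\cD)$ is a complete cotorsion pair, then every morphism is a monomorphism with cokernel in $\cC$ followed by an epimorphism with kernel in $\cD$.
\item[(F3)] Abelian model structures correspond bijectively to Hovey triples, by taking the cofibrant, trivial and fibrant objects. A monomorphism (epimorphism) is a weak equivalence if and only if its cokernel (kernel) is trivial.
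\end{itemize}

The next lemma is a form of the criterion in \cite[Section 5]{NP}. We include a proof.

\begin{lemma}\label{twin}
Let $(\tQ,\cR)$ and $(\cQ,\tR)$ be complete cotorsion pairs with $\tQ\subseteq\cQ$. They are the cotorsion pairs of a Hovey triple $(\cQ,\cW,\cR)$ if and only if, for all exact sequences
\begin{equation}\label{appr}
0\to U\to P\to Y\to0\quad\text{and}\quad0\to Y\to I\to G\to0
\end{equation}
with $U\in\tR$, $P\in\cQ$, $I\in\cR$ and $G\in\tQ$, the conditions $P\in\tQ$ and $I\in\tR$ are equivalent. In this case they hold exactly when $Y\in\cW$.
\end{lemma}

\begin{proof}
In a Hovey triple, each of the two conditions says that $Y$ is trivial. Conversely, suppose that they are always equivalent. The two sequences are chosen independently, so the conditions depend only on $Y$. Let $\cW$ be the class of those $Y$ for which they hold. Taking $P=Y$ or $I=Y$ shows that $\cQ\cap\cW=\tQ$ and $\cW\cap\cR=\tR$. Adding the sequences for two modules shows that $\cW$ is closed under summands.

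If $X\to Y$ is an epimorphism with kernel in $\tR$, then a module $P$ that serves for $X$ also serves for $Y$. Hence $X\in\cW$ if and only if $Y\in\cW$. Dually, the same holds for a monomorphism with cokernel in $\tQ$.

Now let $0\to X\to Y\to Z\to0$ be exact. If $X\in\cW$, push out along an embedding $X\to I$ with $I\in\tR$ and cokernel in $\tQ$. This gives a monomorphism $Y\to Y'$ with cokernel in $\tQ$ and an epimorphism $Y'\to Z$ with kernel $I$. So $Y\in\cW$ if and only if $Z\in\cW$. Dually, if $Z\in\cW$, then $X\in\cW$ if and only if $Y\in\cW$. Thus $\cW$ is thick.
\end{proof}

\subsection{Latching and matching maps}
Each $\UC_\alpha$ is again a generalized $k$-linear Reedy category, so results about $\UC$ apply to it. The exact restriction functor $\Res_\alpha:\UC\Mod\to\UC_\alpha\Mod$ has a left adjoint and a right adjoint, given by
\[
(\In_\alpha V)(x)=\UC(-,x)\otimes_{\UC_\alpha}V\quad\text{and}\quad(\coIn_\alpha V)(x)=\Hom_{\UC_\alpha}(\UC(x,-),V).
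\]
Both modules restrict to $V$. There is a unique morphism $\tau_V:\In_\alpha V\to\coIn_\alpha V$ that restricts to the identity, and its components in degree $\alpha$ are the maps $\tau_V(x)$ defined above. Let
\[
\UI_\alpha(x,y)=\bigoplus_{d(z)<\alpha}\UC^+(z,y)\otimes_{A_z}\UC^-(x,z)\subseteq\UC(x,y).
\]
The next two lemmas are essentially \cite[Lemma 7.6, Theorem 8.4 and Remark 8.5]{DLL}.

\begin{lemma}\label{ideal}
Composition $\UC(-,y)\otimes_{\UC_\alpha}\UC(x,-)\to\UC(x,y)$ is injective with image $\UI_\alpha(x,y)$. In particular, $\UI_\alpha$ is an ideal.
\end{lemma}

\begin{proof}
The obvious map $\sigma$ from $\UI_\alpha(x,y)$ to the tensor product, followed by composition, is the inclusion. So it suffices to show that the image of $\sigma$ contains $g\otimes f$ whenever $f:x\to t$, $g:t\to y$ and $d(t)<\alpha$. We use induction on $d(t)$. By axioms (a) and (c), $f$ is congruent to some $f_0\in\UC^-(x,t)$, and $g$ to some $g_0\in\UC^+(t,y)$, modulo sums of morphisms that factor through objects of degree less than $d(t)$. The tensors involving such morphisms are covered by the induction hypothesis, and $g_0\otimes f_0$ lies in the image of $\sigma$.
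\end{proof}

\begin{lemma}\label{ext}
Extensions of a $\UC_\alpha$-module $V$ to $\UC_{\alpha+1}$ correspond to families of factorizations $L_xV\to Y(x)\to M_xV$ of $\tau_V(x)$ in $A_x\Mod$, where $d(x)=\alpha$. Extensions of a morphism correspond to families of $A_x$-linear maps that commute with the latching and matching maps.
\end{lemma}

\begin{proof}
Let $d(x)=d(x')=\alpha$. By Lemma \ref{ideal}, $\UC(x,x')$ is $\UC(-,x')\otimes_{\UC_\alpha}\UC(x,-)$, with an additional summand $A_x$ when $x=x'$. An extension is therefore given by the actions of $A_x$, of the morphisms $t\to x$, and of the morphisms $x\to t$, for $t$ in $\UC_\alpha$. The last two actions amount to $A_x$-linear latching and matching maps. The only remaining relation is that composites $t\to x\to t'$ act as they do on $V$, which says that the two maps compose to $\tau_V(x)$. The statement on morphisms follows from the same description.
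\end{proof}

Write $(-)^*=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The $\UC$-module $P_x=\UC(x,-)$ is projective, and $E_x=\UC(-,x)^*$ is injective. For $d(x)=\alpha$, the standard modules are $\Delta_x=P_x/\UI_\alpha(x,-)$ and $\Delta^x=\UC(-,x)/\UI_\alpha(-,x)$. For an $A_x$-module $S$, put $\Delta_xS=\Delta_x\otimes_{A_x}S$ and $\nabla_xS=\Hom_{A_x}(\Delta^x,S)$. Axioms (a) and (c) give
\begin{equation}\label{values}
(\Delta_xS)(y)=\UC^+(x,y)\otimes_{A_x}S,\qquad(\nabla_xS)(y)=\Hom_{A_x}(\UC^-(y,x),S).
\end{equation}
By Lemma \ref{ideal} there are exact sequences
\begin{equation}\label{top}
\begin{gathered}
0\to\In_\alpha\Res_\alpha P_x\to P_x\to\Delta_xA_x\to0,\\
0\to\nabla_x(A_x^*)\to E_x\to\coIn_\alpha\Res_\alpha E_x\to0.
\end{gathered}
\end{equation}

\begin{lemma}\label{basic}
Let $\cS$ be a family of classes of modules.
\begin{itemize}
\item[(a)] $\In_\alpha$ sends $\Phi_\alpha(\cS)$ into $\Phi(\cS)$, and $\coIn_\alpha$ sends $\Psi_\alpha(\cS)$ into $\Psi(\cS)$.
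\item[(b)] The latching maps of $P_x$ are monic, with $\sC_yP_x\cong\UC^-(x,y)$. The matching maps of $E_x$ are epic, with $\sK_yE_x\cong\UC^+(y,x)^*$.
\item[(c)] Let $d(x)=\alpha$. Then $\Delta_xS$ is induced, and $\nabla_xS$ is coinduced, from the $\UC_{\alpha+1}$-module with value $S$ at $x$ and $0$ elsewhere. Each of the conditions $\Delta_xS\in\Phi(\cS)$ and $\nabla_xS\in\Psi(\cS)$ is equivalent to $S\in\cS_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Induction is transitive, so the latching maps of $\In_\alpha V$ in degrees at least $\alpha$ are bijective. The second statement is dual.

(b) By Lemma \ref{ideal}, $l_{P_x}(y)$ is the inclusion $\UI_{d(y)}(x,y)\subseteq\UC(x,y)$, and $m_{E_x}(y)$ is the dual of the inclusion $\UI_{d(y)}(y,x)\subseteq\UC(y,x)$. These inclusions have cokernels $\UC^-(x,y)$ and $\UC^+(y,x)$.

(c) Lemma \ref{ideal} gives $\Hom_\UC(\Delta_x,Y)=\sK_xY$. So $\Delta_xS$ represents the functor $Y\mapsto\Hom_{A_x}(S,\sK_xY)$, and by Lemma \ref{ext} the induced module represents it too. Dually, $\Delta^x\otimes_\UC Y=\sC_xY$ gives the statement on $\nabla_xS$. Now apply (a).
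\end{proof}

A morphism $f:X\to Y$ has \emph{relative} latching and matching maps
\[
l_f(x):X(x)\sqcup_{L_xX}L_xY\to Y(x),\qquad m_f(x):X(x)\to Y(x)\times_{M_xY}M_xX.
\]

\begin{lemma}\label{snake}
Let $0\to X\xrightarrow{f}Y\xrightarrow{p}Z\to0$ be exact in $\UC\Mod$.
\begin{itemize}
\item[(a)] If $l_Z(x)$ is monic, then $\sC_x$ keeps the sequence exact. If $m_X(x)$ is epic, then $\sK_x$ keeps it exact.
\item[(b)] The maps $l_f(x)$ and $l_Z(x)$ have isomorphic kernels and isomorphic cokernels. The same holds for $m_p(x)$ and $m_X(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the snake lemma, since $L_x$ is right exact and $M_x$ is left exact. For (b), the map from $X(x)$ to the source of $l_f(x)$ is monic, because its composite with $l_f(x)$ is $f(x)$. Its cokernel is $L_xZ$. Thus $l_f(x)$ is the identity on the submodule $X(x)$ and induces $l_Z(x)$ on the quotients. The second statement is dual.
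\end{proof}

\section{Lifting of complete cotorsion pairs}

In this section we prove Theorem \ref{A}. The point is that the exactness properties needed for the usual Reedy construction follow from an orthogonality statement that holds unconditionally.

\begin{setup*}
Let $(\cC,\cD)=\{(\cC_x,\cD_x)\}$ be a family of complete cotorsion pairs. We call it \emph{admissible} if \eqref{adm} holds.
\end{setup*}

Since $\Ext^1(S,N^*)\cong\Tor_1(N,S)^*$, admissibility means that $\UC^-(x,y)\in\cC_y$ and $\UC^+(y,x)^*\in\cD_y$ for all $x,y$. By Lemma \ref{basic}(b), it is therefore equivalent to
\begin{equation}\label{adm2}
P_x\in\Phi(\cC)\quad\text{and}\quad E_x\in\Psi(\cD)\qquad\text{for all }x.
\end{equation}

\begin{lemma}\label{orth}
One has $\Ext^1_\UC(\Phi(\cC),\Psi(\cD))=0$, whether or not the family is admissible.
\end{lemma}

\begin{proof}
Let $0\to X\to Y\xrightarrow{p}Z\to0$ be exact, with $X\in\Psi(\cD)$ and $Z\in\Phi(\cC)$. We construct a section $s$ of $p$ by induction on the degree, taking unions at limit ordinals. Suppose that $s$ is defined on $\UC_\alpha$, and let $d(x)=\alpha$. The maps $l_Y(x)\circ L_xs$ and $(1,M_xs\circ m_Z(x))$ form a commutative square from $l_Z(x)$ to $m_p(x)$. Here $l_Z(x)$ is monic with cokernel in $\cC_x$, and by Lemma \ref{snake}(b) the map $m_p(x)$ is epic with kernel in $\cD_x$. So (F1) provides a diagonal $s(x):Z(x)\to Y(x)$. By Lemma \ref{ext}, these diagonals extend the section to $\UC_{\alpha+1}$.
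\end{proof}

\begin{lemma}\label{exact}
Let $(\cC,\cD)$ be admissible, and let $0\to V'\to V\to V''\to0$ be exact in $\UC_\alpha\Mod$. If $V''\in\Phi_\alpha(\cC)$, then $\In_\alpha$ keeps the sequence exact. If $V'\in\Psi_\alpha(\cD)$, then $\coIn_\alpha$ keeps it exact.
\end{lemma}

\begin{proof}
For every object $x$ there are natural isomorphisms
\[
(\In_\alpha V)(x)^*\cong\Hom_{\UC_\alpha}(V,\Res_\alpha E_x),\qquad(\coIn_\alpha V)(x)\cong\Hom_{\UC_\alpha}(\Res_\alpha P_x,V).
\]
By \eqref{adm2}, $\Res_\alpha E_x\in\Psi_\alpha(\cD)$ and $\Res_\alpha P_x\in\Phi_\alpha(\cC)$. Apply Lemma \ref{orth} to $\UC_\alpha$.
\end{proof}

\begin{lemma}\label{fact}
Let $(\cC,\cD)$ be admissible. Every morphism $f:X\to Y$ of $\UC$-modules factors as a monomorphism $i:X\to Z$ with cokernel in $\Phi(\cC)$ followed by an epimorphism $q:Z\to Y$ with kernel in $\Psi(\cD)$. If $\Res_\gamma f$ is invertible, one can arrange that $\Res_\gamma i$ and $\Res_\gamma q$ are invertible.
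\end{lemma}

\begin{proof}
Start on $\UC_\gamma$ with $i=1$ and $q=f$; for a general $f$, take $\gamma=0$. Suppose that a factorization with the required properties is given on $\UC_\alpha$. For $d(x)=\alpha$, use (F2) to factor the canonical map as
\[
X(x)\sqcup_{L_xX}L_xZ\longrightarrow Z(x)\longrightarrow Y(x)\times_{M_xY}M_xZ,
\]
where the first map is monic with cokernel in $\cC_x$ and the second is epic with kernel in $\cD_x$. By Lemma \ref{ext}, this extends $Z$, $i$ and $q$ to $\UC_{\alpha+1}$, and the two displayed maps are $l_i(x)$ and $m_q(x)$.

By Lemma \ref{exact}, $L_xX\to L_xZ$ is monic. Hence so is the map from $X(x)$ to the pushout, and so is $i(x)$. Dually, $q(x)$ is epic. Lemma \ref{snake}(b) now shows that $\coker i\in\Phi_{\alpha+1}(\cC)$ and $\ker q\in\Psi_{\alpha+1}(\cD)$. At limit ordinals take unions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The left class of a cotorsion pair contains the projectives, and the right class contains the injectives. So \eqref{adm2} is necessary.

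Assume that the family is admissible. Lemma \ref{fact}, applied to $0\to Y$ and $Y\to0$, gives the two approximation sequences for any $Y$. If $Y\in{}^\perp\Psi(\cD)$, then the first one splits, and $Y\in\Phi(\cC)$ because this class is closed under summands. Dually, $\Phi(\cC)^\perp\subseteq\Psi(\cD)$. Together with Lemma \ref{orth}, this shows that $(\Phi(\cC),\Psi(\cD))$ is a complete cotorsion pair.

Suppose that the local pairs are hereditary, and let $0\to X\to Y\to Z\to0$ be exact with $Y,Z\in\Phi(\cC)$. By Lemma \ref{exact}, $L_xX\to L_xY$ is monic, and hence so is $l_X(x)$. Lemma \ref{snake}(a) gives $\sC_xX\in\cC_x$. Thus $X\in\Phi(\cC)$.

Conversely, suppose that the lifted pair is hereditary, and let $0\to S'\to S\to S''\to0$ be exact with $S,S''\in\cC_x$. By \eqref{adm} and \eqref{values}, the sequence stays exact under $\Delta_x\otimes_{A_x}-$. So $\Delta_xS'\in\Phi(\cC)$, and $S'\in\cC_x$ by Lemma \ref{basic}(c).
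\end{proof}

\begin{corollary}
Every family of complete cotorsion pairs lifts if and only if, for all $x,y$, the right $A_y$-module $\UC^+(y,x)$ is flat and the left $A_y$-module $\UC^-(x,y)$ is projective.
\end{corollary}

\begin{proof}
These conditions imply \eqref{adm} for every family. For the converse, take the family with $\cC_y=A_y\Mod$ and the family with $\cD_y=A_y\Mod$.
\end{proof}

\section{Lifting of abelian model structures}

In this section we prove Theorem \ref{B}, beginning with the necessity of the two conditions.

\begin{setup*}
From now on, $\{(\cQ_x,\cW_x,\cR_x)\}$ is a family of Hovey triples.
\end{setup*}

Condition (T) says exactly that both $(\tQ,\cR)$ and $(\cQ,\tR)$ are admissible. Equivalently, $P_x\in\Phi(\tQ)$ and $E_x\in\Psi(\tR)$ for all $x$. A model structure as in Theorem \ref{B} is not assumed to have $\Phi(\tQ)$ as its class of trivially cofibrant objects, so the necessity of (T) does not follow directly from Theorem \ref{A}.

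\begin{lemma}\label{extlift}
Let $V$ and $V'$ be $\UC_\alpha$-modules. If $\Ext^1_\UC(\In_\alpha V,\coIn_\alpha V')=0$, then $\Ext^1_{\UC_\alpha}(V,V')=0$.
\end{lemma}

\begin{proof}
Given $0\to V'\to E\to V\to0$, let $J$ be the kernel of the epimorphism $\In_\alpha E\to\In_\alpha V$. Then $\Res_\alpha J\cong V'$, and adjunction gives a morphism $J\to\coIn_\alpha V'$. Pushing out along it produces an extension of $\In_\alpha V$ by $\coIn_\alpha V'$ that restricts to the given extension. The former splits, and hence so does the latter.
\end{proof}

\begin{proposition}\label{nec}
If $(\Phi(\cQ),\cN,\Psi(\cR))$ is a Hovey triple for some class $\cN$, then {\rm(T)} and {\rm(H)} hold. Moreover, $\Phi(\cQ)\cap\cN=\Phi(\tQ)$ and $\cN\cap\Psi(\cR)=\Psi(\tR)$.
\end{proposition}

\begin{proof}
One has $\Phi(\cQ)\cap\cN={}^\perp\Psi(\cR)$ and $\cN\cap\Psi(\cR)=\Phi(\cQ)^\perp$. By Lemma \ref{orth}, $\cN$ therefore contains $\Phi(\tQ)$ and $\Psi(\tR)$.

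\emph{Step 1: condition {\rm(T)}.} We prove by induction on $\alpha=d(x)$ that $P_x\in\Phi(\tQ)$ and $E_x\in\Psi(\tR)$. The induction hypothesis implies (T) for $\UC_\alpha$. So Theorem \ref{A} gives the cotorsion pairs $(\Phi_\alpha(\tQ),\Psi_\alpha(\cR))$ and $(\Phi_\alpha(\cQ),\Psi_\alpha(\tR))$.

Being projective, $P_x$ lies in $\Phi(\cQ)\cap\cN$. Put $V=\Res_\alpha P_x$, so that $\In_\alpha V\in\Phi(\cQ)$ by Lemma \ref{basic}(a). Since $\Delta_xA_x\in\Phi(\tQ)\subseteq\cN$, the first sequence in \eqref{top} shows that $\In_\alpha V\in\cN$. Hence $\In_\alpha V\in{}^\perp\Psi(\cR)$. Lemmas \ref{basic}(a) and \ref{extlift} now give
\[
V\in{}^\perp\Psi_\alpha(\cR)=\Phi_\alpha(\tQ).
\]
For $d(y)\geqslant\alpha$, the module $\sC_yP_x$ is $A_x$ or $0$. Thus $P_x\in\Phi(\tQ)$.

In the same way, put $V'=\Res_\alpha E_x$. The second sequence in \eqref{top} shows that $\coIn_\alpha V'\in\cN\cap\Psi(\cR)=\Phi(\cQ)^\perp$. So $V'\in\Phi_\alpha(\cQ)^\perp=\Psi_\alpha(\tR)$, and $E_x\in\Psi(\tR)$. This proves (T). The last statement of the proposition now follows from Theorem \ref{A}.

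\emph{Step 2: condition {\rm(H)}.} Let $d(x)=\alpha$ and $H\in\cH_\alpha$. By Lemmas \ref{exact} and \ref{basic}(a), $\In_\alpha H$ is the kernel of an epimorphism between modules in $\Phi(\tQ)$. Likewise, $\coIn_\alpha H$ is the cokernel of a monomorphism between modules in $\Psi(\tR)$. So both lie in $\cN$.

Use Lemma \ref{fact} to factor $\tau_H$ as
\[
\In_\alpha H\xrightarrow{\ i\ }Z\xrightarrow{\ q\ }\coIn_\alpha H,
\]
where $\coker i\in\Phi(\tQ)$ and $\ker q\in\Psi(\cR)$ both vanish on $\UC_\alpha$. Since $\cN$ is thick, it contains $Z$ and then $\ker q$. Hence $\ker q\in\Psi(\tR)$. The vanishing on $\UC_\alpha$ gives
\[
\coker i(x)=\sC_x(\coker i)\in\cW_x,\qquad\ker q(x)=\sK_x(\ker q)\in\cW_x.
\]
By (F3), $\tau_H(x)=q(x)i(x)$ is a weak equivalence.
\end{proof}

\begin{proposition}\label{suf}
If {\rm(T)} and {\rm(H)} hold, then $(\Phi(\tQ),\Psi(\cR))$ and $(\Phi(\cQ),\Psi(\tR))$ are the cotorsion pairs of a Hovey triple.
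\end{proposition}

\begin{proof}
By Theorem \ref{A}, the two families lift to complete cotorsion pairs over each $\UC_\beta$. We verify the criterion of Lemma \ref{twin} over $\UC_\beta$ by induction on $\beta\leqslant\lambda$. Consider exact sequences of $\UC_\beta$-modules
\[
0\to U\to P\xrightarrow{p}Y\to0,\qquad0\to Y\xrightarrow{j}I\to G\to0,
\]
with $U\in\Psi_\beta(\tR)$, $P\in\Phi_\beta(\cQ)$, $I\in\Psi_\beta(\cR)$ and $G\in\Phi_\beta(\tQ)$. We have to show that $P\in\Phi_\beta(\tQ)$ if and only if $I\in\Psi_\beta(\tR)$. If $\beta$ is zero or a limit ordinal, this follows by restriction to the smaller ordinals.

Let $\beta=\alpha+1$, and let $\cN_\alpha$ be the class of trivial objects of the Hovey triple over $\UC_\alpha$. We may assume that one of the two conditions holds. Then $\Res_\alpha Y$, $\Res_\alpha P$ and $\Res_\alpha I$ all lie in $\cN_\alpha$. It remains to prove, for each $x$ of degree $\alpha$, that
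\begin{equation}\label{goal}
\sC_xP\in\cW_x\iff\sK_xI\in\cW_x.
\end{equation}
We shall use (H) through the following statement, which is a consequence of (F3) and the two-out-of-three property for $\tau_X(x)=m_X(x)l_X(x)$.
\begin{itemize}
\item[$(\ast)$] Let $X$ be a $\UC_\beta$-module such that $\Res_\alpha X\in\cH_\alpha$, $l_X(x)$ is monic and $m_X(x)$ is epic. Then $\sC_xX\in\cW_x$ if and only if $\sK_xX\in\cW_x$.
\end{itemize}

\emph{Step 1: two auxiliary modules.} By Lemma \ref{fact}, we can write $jp=qi$, where $i:P\to Z$ is monic with cokernel $G'\in\Phi_\beta(\tQ)$ and $q:Z\to I$ is epic with kernel $U'\in\Psi_\beta(\cR)$. Closure under extensions gives $Z\in\Phi_\beta(\cQ)\cap\Psi_\beta(\cR)$. Thickness shows that $\Res_\alpha Z$ and $\Res_\alpha U'$ lie in $\cN_\alpha$. Therefore
\[
\Res_\alpha Z\in\Phi_\alpha(\tQ)\cap\Psi_\alpha(\tR)\subseteq\cH_\alpha\quad\text{and}\quad\Res_\alpha U'\in\Psi_\alpha(\tR).
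\]
Since $p$ is epic and $j$ is monic, we have $q^{-1}(jY)=iP+U'$ and $iP\cap U'=iU$. So the module $H=q^{-1}(jY)/iP\cong U'/iU$ fits into exact sequences
\begin{equation}\label{heart}
0\to H\to G'\to G\to0\quad\text{and}\quad0\to U\to U'\to H\to0.
\end{equation}
In particular, $\Res_\alpha H\in\cH_\alpha$.

\emph{Step 2: $\sK_xU'$ is trivial.} By Lemma \ref{exact}, $L_xH\to L_xG'$ is monic and $M_xU'\to M_xH$ is epic. It follows that $l_H(x)$ is monic and $m_H(x)$ is epic. By Lemma \ref{snake}(a), the sequences \eqref{heart} give exact sequences
\[
0\to\sC_xH\to\sC_xG'\to\sC_xG\to0,\qquad0\to\sK_xU\to\sK_xU'\to\sK_xH\to0.
\]
The first shows that $\sC_xH\in\cW_x$. Then $\sK_xH\in\cW_x$ by $(\ast)$, and the second shows that $\sK_xU'\in\cW_x$.

\emph{Step 3: proof of \eqref{goal}.} Lemma \ref{snake}(a) also gives exact sequences
\[
0\to\sC_xP\to\sC_xZ\to\sC_xG'\to0,\qquad0\to\sK_xU'\to\sK_xZ\to\sK_xI\to0,
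\]
in which $\sC_xG'$ and $\sK_xU'$ are trivial. Applying $(\ast)$ to $Z$, we obtain
\[
\sC_xP\in\cW_x\iff\sC_xZ\in\cW_x\iff\sK_xZ\in\cW_x\iff\sK_xI\in\cW_x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The equivalence follows from (F3) and Propositions \ref{nec} and \ref{suf}. Proposition \ref{nec} identifies both cotorsion pairs of the model structure. So uniqueness and the description of the trivial objects follow from Lemma \ref{twin}, and the statement on heredity follows from Theorem \ref{A}. In the hereditary case, the two sequences that define $H\in\cH_\alpha$ show that $H\in\Phi_\alpha(\tQ)\cap\Psi_\alpha(\tR)$.
\end{proof}

\section{Objectwise trivial objects}

In this section we prove Theorem \ref{C} and apply it to Gorenstein homological algebra.

A \emph{filtration} of a module is a continuous well-ordered chain of submodules from $0$ to the module. Dually, a \emph{cofiltration} presents a module as the limit of a continuous well-ordered inverse system of epimorphisms starting at $0$; its factors are the successive kernels. A class is closed under (co)filtrations if it contains each module that has a (co)filtration with factors in the class. By Eklof's lemma and its dual \cite[Chapter 6]{GT}, the left class of a cotorsion pair is closed under filtrations and coproducts, and the right class is closed under cofiltrations and products.

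\begin{lemma}\label{filt}
Let $(\cC,\cD)$ be admissible. If $Y\in\Phi(\cC)$, then $Y(x)$ has a filtration with factors
\[
\bigoplus_{d(y)=\alpha}\UC^+(y,x)\otimes_{A_y}\sC_yY\qquad(\alpha\leqslant d(x)).
\]
If $Y\in\Psi(\cD)$, then $Y(x)$ has a cofiltration with factors
\[
\prod_{d(y)=\alpha}\Hom_{A_y}(\UC^-(x,y),\sK_yY)\qquad(\alpha\leqslant d(x)).
\]
\end{lemma}

\begin{proof}
Let $Y\in\Phi(\cC)$ and put $Y_\alpha=\In_\alpha\Res_\alpha Y$. On $\UC_{\alpha+1}$, the counit $Y_\alpha\to Y$ is monic. Its cokernel is concentrated in degree $\alpha$ with values $\sC_yY$, and so lies in $\Phi_{\alpha+1}(\cC)$. Applying $\In_{\alpha+1}$ and using Lemmas \ref{exact} and \ref{basic}(c), we get an exact sequence
\[
0\to Y_\alpha\to Y_{\alpha+1}\to\bigoplus_{d(y)=\alpha}\Delta_y(\sC_yY)\to0.
\]
For a limit ordinal $\beta$, both $Y_\beta$ and $\varinjlim_{\alpha<\beta}Y_\alpha$ represent the functor that sends $Z$ to $\Hom_{\UC_\beta}(\Res_\beta Y,\Res_\beta Z)$, so they coincide. Finally, $Y_0=0$ and $Y_{d(x)+1}(x)=Y(x)$. Now evaluate at $x$ and use \eqref{values}. The second statement is proved dually, using $\coIn_\alpha\Res_\alpha Y$.
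\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The implication (i)$\Rightarrow$(ii) is contained in Proposition \ref{nec}.

Assume (ii), and note that $\UC\Mod_\cW$ is thick. For $H\in\cH_\alpha$, Lemmas \ref{exact} and \ref{basic}(a) show that $\In_\alpha H$ and $\coIn_\alpha H$ lie in $\UC\Mod_\cW$. So $\tau_H(x)$ is a morphism between trivial objects, and (H) holds. Let $\cN$ be the class of trivial objects given by Theorem \ref{B}. Its description there shows that $\cN\subseteq\UC\Mod_\cW$.

For the reverse inclusion we argue as in \cite[Lemma 10.8]{DLL}. Let $Y\in\UC\Mod_\cW$, and choose an exact sequence $0\to U\to P\to Y\to0$ with $U\in\Psi(\tR)$ and $P\in\Phi(\cQ)$. Then $P\in\UC\Mod_\cW$. Suppose that $\Res_\alpha P\in\Phi_\alpha(\tQ)$, and let $d(x)=\alpha$. Then $\In_\alpha\Res_\alpha P\in\Phi(\tQ)$, so its value $L_xP$ lies in $\cW_x$. Hence $\sC_xP\in\cW_x$. By induction $P\in\Phi(\tQ)$, and thus $Y\in\cN$. This proves (i).

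For (ii)$\Rightarrow$(iii), note that $\bigoplus_y\Delta_yS_y\in\Phi(\tQ)$ and $\prod_y\nabla_yT_y\in\Psi(\tR)$, and evaluate at $x$.

Finally, assume (iii). For $Y$ in $\Phi(\tQ)$ or in $\Psi(\tR)$, all the factors of $Y(x)$ given by Lemma \ref{filt} lie in $\cW_x$. If $d(x)$ is finite, there are only finitely many factors. So $Y(x)\in\cW_x$ under either of the additional hypotheses, and (ii) follows.
\end{proof}

\begin{remark}\label{recover}
The compatibility hypothesis of \cite[Theorem 10.5]{DLL} requires that $\UC^+(y,x)\otimes_{A_y}-$ send $\tQ_y$ into $\tQ_x$, and that $\Hom_{A_y}(\UC^-(x,y),-)$ send $\tR_y$ into $\tR_x$. Given this and (T), Lemma \ref{filt} together with Eklof's lemma and its dual yields (ii). Their projectivity hypothesis implies (T), so their theorem follows.
\end{remark}

Let $A$ be an Iwanaga--Gorenstein ring, that is, a two-sided noetherian ring of finite self-injective dimension on both sides. An $A$-module has finite projective, injective or flat dimension as soon as it has one of the three \cite[Theorem 9.1.10]{EJ}. Let $\cL$ be the class of these modules, and let $\mathcal{GP}$ be the class of Gorenstein projective modules. By \cite[Section 8]{Ho}, $(\mathcal{GP},\cL,A\Mod)$ is a hereditary Hovey triple, $\mathcal{GP}\cap\cL$ consists of the projectives, and $\cL$ is also the left class of a cotorsion pair.

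\begin{corollary}\label{gor}
Suppose that every $A_x$ is Iwanaga--Gorenstein, and let $\cR_x=A_x\Mod$. Then $(\Phi(\mathcal{GP}),\UC\Mod_\cL,\Psi(\cR))$ is a Hovey triple if and only if, for all $x,y$, the left $A_y$-module $\UC^-(x,y)$ is projective and the bimodules $\UC^+(y,x)$ and $\UC^-(x,y)$ have finite flat dimension on both sides.
\end{corollary}

\begin{proof}
Each $\cL_x$ is closed under coproducts, products, filtrations and cofiltrations, so we have to examine Theorem \ref{C}(iii). The flat dimension of a right module $N$ is the injective dimension of $N^*$. Hence (T) says that $\UC^-(x,y)$ is projective over $A_y$ and that $\UC^+(y,x)$ has finite flat dimension over $A_y$.

The condition on coproducts holds if and only if $\UC^+(y,x)\in\cL_x$ for all $x,y$. The condition on products, with $T_y=A_y^*$, gives $\UC^-(x,y)^*\in\cL_x$. Conversely, each $T_y\in\cL_y$ has a finite resolution by summands of products of copies of $A_y^*$, and $\Hom_{A_y}(\UC^-(x,y),-)$ is exact by (T). So $\UC^-(x,y)^*\in\cL_x$ implies the condition on products.
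\end{proof}

Finite flat dimension on both sides also occurs as a hypothesis in \cite{DLLY}, for diagrams of rings over direct categories.

\section{Examples}

In this section $k$ is a field. The \emph{stable triple} of a finite dimensional self-injective algebra $B$ is $(B\Mod,\mathrm{Proj},B\Mod)$. Its weak equivalences are the stable isomorphisms.

\begin{example}[Existence depends on more than $\UC^+$ and $\UC^-$]
For $c\in k$, let $\UC$ have objects $0$ and $1$, of degrees $0$ and $1$. Put $A_0=k$ and $A_1=k[\epsilon]/(\epsilon^2)$, and let
\[
\UC(0,1)=ka,\qquad\UC(1,0)=kb,\qquad\UC(1,1)=A_1\oplus k\,ab,
\]
with $\epsilon a=0=b\epsilon$ and $ba=c\cdot1_0$. The categories $\UC^+$ and $\UC^-$ do not depend on $c$. Give both local algebras the stable triple. Then (T) holds, and $\cH_1=k\Mod$.

The map $\tau_V(1)$ is multiplication by $c$ on $V$, where $\epsilon$ acts on $V$ as zero. By Theorem \ref{B}, the model structure exists if and only if $c\neq0$. Its class of trivial objects is then different from $\UC\Mod_\cW$, because $\UC^+(0,1)$ is not projective over $A_1$.
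\end{example}

\begin{example}[The core does not suffice in (H)]
We use an algebra of the kind studied by Schulz \cite{Sch}. Let $k=\mathbb Q$, and let $A$ be the self-injective algebra $k\langle u,v\rangle/(u^2,v^2,uv+2vu)$. For $n\in\mathbb Z$, put $r_n=u+2^nv$ and $N_n=A/Ar_n$. Each $N_n$ is two-dimensional, and $r_{n+1}r_n=0$. So there are exact sequences
\[
0\to N_{n+1}\to A\to N_n\to0.
\]
The group $\Ext^1_A(N_m,N_n)$ is the homology of $N_n\xrightarrow{r_m}N_n\xrightarrow{r_{m+1}}N_n$. Since $r_m$ acts on $N_n$ with rank one for $m\neq n$, this group vanishes for $n\notin\{m,m+1\}$.

Put $\cD=\{N_m\mid m\leqslant0\}^\perp$ and $\cC={}^\perp\cD$. A cotorsion pair generated by a set is complete \cite[Chapter 6]{GT}, so $(\cC,A\Mod,\cD)$ is a Hovey triple. The isomorphisms $\Ext^1_A(N_m,\Omega X)\cong\Ext^1_A(N_{m-1},X)$ show that $\cD$ is closed under syzygies. Consequently every module in $\cC\cap\cD$ is projective.

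Let $\UC$ have objects $0$ and $1$, with $A_0=A_1=\UC(0,1)=A$ and $\UC(1,0)=0$. Use the triple $(\cC,A\Mod,\cD)$ at $0$ and the stable triple at $1$. Then (T) holds, and $\tau_V(1)$ is the map $V\to0$. This is a weak equivalence for every $V$ in the core. However, $N_0\in\cC$ and $N_2\in\cD$, so the nonprojective module $N_1$ lies in $\cH_1$. Thus (H) fails, and the model structure does not exist.
\end{example}

\begin{example}[In Theorem \ref{C}, (iii) does not imply (i)]
Let $A=k[\epsilon]/(\epsilon^2)$ and $B=A[\delta]/(\delta^2)$. Let $\cQ_\omega$ be the class of $B$-modules that are free over $A$. For $A$-modules $S$ we have $B\otimes_AS\cong\Hom_A(B,S)$, and therefore
\begin{equation}\label{shap}
\Ext^1_B(Z,B\otimes_AS)\cong\Ext^1_A(Z,S).
\end{equation}
In particular, $\cQ_\omega={}^\perp\{B\otimes_Ak\}$. The left orthogonal of a pure-injective module is the left class of a complete cotorsion pair \cite[Chapter 6]{GT}. Moreover, $\cQ_\omega$ is closed under syzygies and cosyzygies. Dimension shifting then shows that $\cW_\omega=\cQ_\omega^\perp$ is thick and that $\cQ_\omega\cap\cW_\omega$ consists of the projectives. So $(\cQ_\omega,\cW_\omega,B\Mod)$ is a Hovey triple.

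Let $\UC=\UC^+$ be the $A$-linear category with objects $0,1,2,\dots,\omega$, each equal to its degree, defined as follows. Put $A_n=A$ for $n<\omega$ and $A_\omega=B$. The other nonzero morphism spaces are the free modules $\UC(n,n+1)=A\partial_n$ and $\UC(n,\omega)=Be_n$. The composition satisfies
\[
\partial_{n+1}\partial_n=0\quad\text{and}\quad e_{n+1}\partial_n=\delta e_n.
\]
Use the triple above at $\omega$, and the triple $(A\Mod,A\Mod,\mathrm{Inj})$ at each $n<\omega$. Then (T) holds because each $\UC^+(y,x)$ is free over $A_y$, and the rest of (iii) follows from \eqref{shap}.

Let $V$ be the $\UC_\omega$-module $k\to A\to A\to\cdots$ with generators $y_n$ and $\partial_ny_n=\epsilon y_{n+1}$. This complex is exact, which means that its latching maps are monic. Hence $\In_\omega V\in\Phi(\tQ)$. The $B$-module $X=(\In_\omega V)(\omega)$ has generators $y_n$ for $n\geqslant0$, and relations $\epsilon y_0=0$ and $\epsilon y_{n+1}=\delta y_n$. We claim that $X\notin\cW_\omega$.

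Let $Z\in\cQ_\omega$ be the free $A$-module on elements $z_n$ for $n\in\mathbb Z$, with $\delta z_n=\epsilon z_{n+1}$. There is an epimorphism $Z\to X$ that sends $z_n$ to $y_n$ for $n\geqslant0$ and to $0$ for $n<0$. Embed $Z$ in a free $B$-module $F$, so that $F/Z\in\cQ_\omega$. If $X$ were in $\cW_\omega$, the epimorphism would extend to $F$. But $\epsilon\delta Z=0$ forces $Z\subseteq\operatorname{rad}F$, so the image of $Z$ would lie in $\operatorname{rad}X\neq X$. This proves the claim. Thus (ii) fails, and so does (i).
\end{example}

\begin{thebibliography}{DLLY}

\bibitem[CM]{CM} P. Cagne and P.-A. Melli\`es, \emph{On bifibrations of model categories}, Adv. Math. 370 (2020), 107205.

\bibitem[DS]{DS} G. Dalezios and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Linear Reedy categories, quasi-hereditary algebras and model structures}, arXiv:2409.06823.

\bibitem[DLL]{DLL} Z. Di, L. Li and L. Liang, \emph{Representations of generalized linear Reedy categories and abelian model structures}, arXiv:2601.01187.

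\bibitem[DLLY]{DLLY} Z. Di, L. Li, L. Liang and N. Yu, \emph{Representations over diagrams of abelian categories II: Model structures and Gorenstein homological algebra}, arXiv:2308.03067.

\bibitem[EJ]{EJ} E. E. Enochs and O. M. G. Jenda, \emph{Relative homological algebra}, de Gruyter, 2000.

\bibitem[Gi1]{Gi11} J. Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra 215 (2011), 2892--2902.

\bibitem[Gi2]{Gi15} J. Gillespie, \emph{How to construct a Hovey triple from two cotorsion pairs}, Fund. Math. 230 (2015), 281--289.

\bibitem[GT]{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., de Gruyter, 2012.

\bibitem[Ho]{Ho} M. Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. 241 (2002), 553--592.

\bibitem[Liu]{Liu} Y. Liu, \emph{Hearts of twin cotorsion pairs on exact categories}, J. Algebra 394 (2013), 245--284.

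\bibitem[NP]{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem[PS]{PS} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Derived, coderived, and contraderived categories of locally presentable abelian categories}, J. Pure Appl. Algebra 226 (2022), 106883.

\bibitem[Sch]{Sch} R. Schulz, \emph{Boundedness and periodicity of modules over QF rings}, J. Algebra 101 (1986), 450--469.

\bibitem[Shu]{Shu} M. Shulman, \emph{Reedy categories and their generalizations}, arXiv:1507.01065.

\bibitem[YQ]{YQ} J. Yang and Y. Qin, \emph{Gluing of cotorsion pairs via recollements of abelian categories}, arXiv:2603.06994.

\bibitem[ZCR]{ZCR} P. Zhang, J. Cui and S. Rong, \emph{Cotorsion pairs and model structures on Morita rings}, arXiv:2208.05684.

\bibitem[ZPD]{ZPD} R. Zhu, Y. Peng and N. Ding, \emph{Recollements associated to cotorsion pairs over upper triangular matrix rings}, arXiv:1911.02478.

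\end{thebibliography}

\end{document}
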